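\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd,mathrsfs}
\usepackage[margin=30mm]{geometry}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\N{\mathbb{N}}
\newcommand\C{\mathcal{C}}
\newcommand\sO{\mathscr{O}}
\newcommand\sK{\mathscr{K}}
\newcommand\sF{\mathscr{F}}
\newcommand\sN{\mathscr{N}}
\newcommand\RG{\mathbf{R}\Gamma}
\newcommand\oL{\mathbf{L}}
\newcommand\qDR{\mathrm{qDR}}
\newcommand\qOm{q\mbox{-}\Omega^{\bullet}}
\newcommand\ev{\mathrm{ev}}
\newcommand\Ext{\mathrm{Ext}}
\newcommand\rH{\mathrm{H}}
\newcommand\llb{\llbracket}
\newcommand\rrb{\rrbracket}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On $q$-cohomology of $\Lambda$-rings via Taylor expansions}
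\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pridham's theorem that $q$-de Rham cohomology is an
invariant of $\Lambda$-rings, and that its $(q-1)$-adic completion needs only
the Adams operations at the residue characteristics. One Koszul resolution
handles the polynomial and the completed statements together. It comes from
Taylor's formula and the fact that an element of rank $1$ generates a
$\Lambda$-ideal.
\end{abstract}

\maketitle

\section*{Introduction}

Aomoto's $q$-de Rham complex uses the difference quotient
$\frac{g(qx)-g(x)}{(q-1)x}$ in place of $\frac{dg}{dx}$, so its definition
involves co-ordinates. Motivated by the conjectures of Scholze \cite{Sch},
Pridham showed that for co-ordinates of rank $1$ it is the d\'ecalage of an
intrinsic complex, namely a homotopy limit of $\Lambda$-rings. This is the main
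theorem of \cite{Pri}, where it is proved in three successive forms: for
polynomial rings (Theorem 1.17), for formally \'etale framings after completion
(Theorem 1.23), and for such framings with Adams operations only at the residue
characteristics (Theorem 2.8).

We prove the three forms at once (Theorem \ref{main}), together with the
assertion that the comparisons are independent of the framing modulo $q-1$
(Theorem \ref{indep}). To each test ring $B$ we adjoin generic co-ordinates
$y_i$, obtaining a ring $B\langle y\rangle$. Because $y_i$ has rank $1$, the
operator $D_i$ which substitutes $qy_i$ for $y_i$, subtracts the identity and
divides by $y_i$ preserves $B\langle y\rangle$. Taylor expansion then identifies
$B\langle y\rangle$ with a free $B$-module on which the $D_i$ act as shifts, so
their Koszul complex resolves $B$. An adjunction computes the homotopy limit of
each of its terms, and the theorem follows.

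The proof in \cite{Pri}, like that of the $q$-crystalline comparison
\cite[Theorem 16.22]{BS}, follows \cite{BdJ}. It forms the $q$-de Rham complex
of every level of a \v Cech nerve and contracts the resulting double complex in
both directions. We use Grothendieck's linearisation instead
(\cite{Gro}, \cite[\S 6]{BO}). The closest earlier arguments are those of Gros,
Le Stum and Quir\'os \cite[\S 6]{GLQ2} and of Tsuji \cite[\S\S 12--13]{Tsu},
who apply linearisation to the $p$-adic $q$-crystalline and prismatic sites.
Their Poincar\'e lemmas rest on a structure theory for envelopes, obtained from
Frobenius formulae and leading terms in \cite[\S\S 2--3]{GLQ1}, and from a
reduction to classical divided powers in \cite{Tsu}.

Our simplification is to deduce the structure of the envelope from the
operators $D_i$. Flatness and the Poincar\'e lemma then become a single
statement (Proposition \ref{taylor}), and we need no product, multiplication or
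Frobenius formula for $q$-divided powers. We also need no \v Cech nerve, and no
comparison between the sites for $\Lambda$-rings and for $\Lambda_P$-rings. The
ingredients have precedents. The elements $\lambda^k(\frac{y-x}{q-1})$ and the
calculation of their $q$-derivatives, which we repeat, are Pridham's. The
$q$-Taylor formula is classical \cite{KC}, and Lemma \ref{stable} is an
elementary counterpart of Tsuji's extension of twisted derivations to
$\delta$-envelopes \cite[\S 6]{Tsu}.

The same resolution recovers Pridham's descriptions of the Adams operations
(Remark \ref{adams}) and of $q$-connections (Proposition \ref{conn}). We do not
revisit his subsequent results on the Cartier isomorphism and on perfectoid
algebras \cite[\S 2.2, \S 3]{Pri}. For complete rings we understand flatness in
the adic sense. This changes nothing over a Noetherian base, and
Remark \ref{flat} shows that some such convention is necessary in general.

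\tableofcontents

\section{Envelopes for $\Lambda_P$-rings}

For a set $P$ of primes, we use $\Lambda_P$-rings in the sense of \cite{Bor}.
When $P$ contains every prime these are $\Lambda$-rings. On a torsion-free
ring, a $\Lambda_P$-structure is a commuting family of Frobenius lifts $\Psi^p$
for $p\in P$, and we put $\delta_p(a):=(\Psi^p(a)-a^p)/p$. Pushouts of
$\Lambda_P$-rings are tensor products. An element $y$ has rank $1$ if
$\lambda^k(y)=0$ for all $k>1$ or, in a torsion-free $\Lambda_P$-ring, if
$\Psi^p(y)=y^p$ for all $p\in P$. The variables $q,x,y,x_i,y_i$ always have
rank $1$.

Let $S\subset\Z[q]$ be the multiplicative set generated by the $q^n-1$ for
$n\ge1$. The Frobenius lifts $q\mapsto q^p$ make $S^{-1}\Z[q]$ a
$\Lambda$-ring. Hence $S^{-1}B$ is a $\Lambda_P$-ring whenever $B$ is a
$\Lambda_P$-ring over $\Z[q]$.

\subsection{The $q$-stratified categories}

We fix a morphism $R\to A$ of $\Lambda_P$-rings of one of two kinds.
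\begin{enumerate}
\item[(a)] \emph{The polynomial case.} Here $P$ is the set of all primes, $R$
is any $\Lambda$-ring, and $A=R[x_1,\dots,x_d]$. We put $E:=A[q]$.
\item[(b)] \emph{The complete case.} Here $R$ is flat over $\Z$, the ring $A$
is flat over $R$, every prime outside $P$ is invertible in $A$, and we are
given a formally \'etale morphism $R[x_1,\dots,x_d]\to A$ of $\Lambda_P$-rings
over $R$, called the framing. We put $E:=A\llb q-1\rrb$.
\end{enumerate}
Case (a) is the setting of \cite[Theorem 1.17]{Pri}. Case (b) is that of
\cite[Theorem 2.8]{Pri}, and of \cite[Theorem 1.23]{Pri} when $P$ contains
every prime; flatness of $A$ is part of the definition of the cohomology there.

\begin{definition}\label{site}
Let $\C$ be the category of pairs $(B,f)$, where $B$ is a $\Lambda_P$-ring over
$R[q]$ and $f\colon A\to B/(q-1)$ is the reduction of some morphism $A\to B$ of
$\Lambda_P$-rings over $R$. In case (a) we require $B$ to be flat over $R[q]$.
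In case (b) we require it to be $(q-1)$-adically complete and adically flat,
meaning that $q-1$ is not a zero divisor in $B$ and $B/(q-1)$ is flat over $R$.
Morphisms are the morphisms of $\Lambda_P$-rings over $R[q]$ compatible with
$f$. We usually omit $f$ from the notation.
\end{definition}

Thus $(E,\mathrm{id}_A)$ is an object of $\C$. Every $B\in\C$ embeds in
$S^{-1}B$. In case (a) this follows from flatness. In case (b), the ring
$B/(q-1)$ is torsion-free and $B$ is separated without $(q-1)$-torsion, so no
non-zero element of $\Z[q]$ is a zero divisor in $B$. In particular $B$ is then
torsion-free.

\begin{definition}
For a functor $\sF$ from $\C$ to abelian groups, write $\Gamma(\sF)$ for its
limit and $\RG(\sF)$ for its homotopy limit, working in a fixed universe. The
latter is the usual complex with $\prod_{B_0\to\dots\to B_n}\sF(B_n)$ in degree
$n$ \cite[XI.6]{BK}. It is exact in $\sF$, and its cohomology is
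$\varprojlim^n\sF=\Ext^n_{\C}(\Z,\sF)$. We extend $\RG$ to bounded complexes by
totalisation.

Let $\sO$ be the functor $B\mapsto B$. Pridham's complex is $\RG(\sO)$, denoted
by $\qDR(A/R)$ in case (a) and by $\widehat{\qDR}_P(A/R)$ in case (b). It does
not involve the framing, and it is functorial in the $\Lambda_P$-ring $A$.
\end{definition}

\begin{remark}\label{flat}
In case (b), \cite{Pri} just says ``flat''. By the local criterion, our
condition means that each $B/(q-1)^n$ is flat over $R[q]/(q-1)^n$, and for
Noetherian $R$ this is equivalent to flatness over $R[q]$
\cite[Tag 0912]{Sta}. More generally, the two readings give the same cohomology
whenever the \v Cech nerve of $E$ is flat over $R[q]$, as the proof in
\cite{Pri} requires, since that nerve then computes both.

For arbitrary $R$ the naive reading makes the theorem false. Take
$A=R=\Q\oplus V$ with identity Adams operations, where $V$ is a square-zero
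ideal with basis $v_0,v_1,\dots$. Let $B$ be complete and flat over $R[q]$. The
annihilator of $v_0$ in $B$ is $VB$, so $\sum_iv_i(q-1)^i$ lies in
$(v_0,\dots,v_{n-1})B$ for some $n$. Thus $v_n(q-1)^n\in JB$ for
$J=(v_0,\dots,v_{n-1},(q-1)^{n+1})$. Flatness gives
$B=(J:v_n(q-1)^n)B=(V,q-1)B$, so $B=0$. The homotopy limit would therefore be
$0$ instead of $R\llb q-1\rrb$.
\end{remark}

Call $b\in B^d$ a \emph{co-ordinate lift} if each $b_i$ has rank $1$ and
reduces to $f(x_i)$. Every object of $\C$ has one, by Definition \ref{site}.

\begin{lemma}\label{lifts}
Evaluation at $x_1,\dots,x_d$ is a bijection from $\mathrm{Hom}_{\C}(E,B)$ to
the set of co-ordinate lifts in $B$.
\end{lemma}
\begin{proof}
In case (a) this holds because $\Z[x]$ is the free $\Lambda$-ring on an element
of rank $1$. In case (b), formal \'etaleness and completeness give a unique
$R$-algebra map $u\colon A\to B$ lifting $f$ with $u(x_i)=b_i$. The maps
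$u\Psi^p$ and $\Psi^pu$ agree on $R[x_1,\dots,x_d]$ and modulo $q-1$, so they
are equal. Finally, $u$ extends uniquely to $E$ by continuity.
\end{proof}

\begin{definition}\label{qdr}
Let $\gamma_i$ be the endomorphism of $E\in\C$ given by the co-ordinate lift
$(x_1,\dots,qx_i,\dots,x_d)$, and put
$\nabla_i:=\frac{\gamma_i-1}{(q-1)x_i}$. This is an $R[q]$-linear operator with
\begin{equation}\label{leibniz}
\nabla_i(ac)=\nabla_i(a)c+\gamma_i(a)\nabla_i(c),\qquad
\nabla_i(x_i)=1,\qquad \nabla_i(x_j)=0\quad(j\ne i).
\end{equation}
(Should $x_i$ be a zero divisor, the quotient means the one satisfying
\eqref{leibniz}. Its existence and uniqueness are included in the proof of
Theorem \ref{main}.) The $q$-de Rham complex $\qOm$ is
$E\otimes_A\Omega^*_{A/R}$ with the differential
$\nabla_q(a\,dx_I):=\sum_i\nabla_i(a)\,dx_i\wedge dx_I$. By \eqref{leibniz},
it reduces modulo $q-1$ to the de Rham complex $\Omega^{\bullet}_{A/R}$.
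\end{definition}

\subsection{Taylor expansions}

By \emph{the operations} we will mean the $\lambda^k$ in case (a), and the
$\delta_p$ for $p\in P$ in case (b). A subring closed under the operations is a
$\Lambda_P$-subring. If $y$ has rank $1$, then every operation $\theta$
satisfies
\begin{equation}\label{ideal}
\theta(a+yc)\equiv\theta(a)\pmod y,
\end{equation}
by the addition formula for $\theta$ and the identities
$\lambda^k(yc)=y^k\lambda^k(c)$ and $\delta_p(yc)=y^p\delta_p(c)$.

\begin{definition}
Given $B\in\C$ and a co-ordinate lift $b$, let
\[
B\langle y\rangle\subset S^{-1}B[y_1,\dots,y_d]
\]
be the smallest subring which is closed under the operations and contains $B$
and the elements $z_i:=\frac{y_i-b_i}{q-1}$. It contains the $y_i$. Changing
$b$ alters $z_i$ by an element of $B$, so $B\langle y\rangle$ is independent of
$b$ and functorial in $B$.

Let $\gamma_i$ also denote the $\Lambda_P$-endomorphism $y_i\mapsto qy_i$ of
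$S^{-1}B[y_1,\dots,y_d]$, and put $D_i:=y_i^{-1}(\gamma_i-1)$, so that
$D_i(y_i^n)=(q^n-1)y_i^{n-1}$. The $D_i$ are $B$-linear, commute with each
other, and are natural in $B$.
\end{definition}

\begin{lemma}\label{stable}
The operators $\gamma_i$ and $D_i$ preserve $B\langle y\rangle$.
\end{lemma}
\begin{proof}
The elements $a\in B\langle y\rangle$ with
$\gamma_i(a)\in a+y_iB\langle y\rangle$ form a subring, which is closed under
the operations by \eqref{ideal}. It contains all the generators, because
$\gamma_i(z_i)=z_i+y_i$ and $\gamma_i$ fixes the others.
\end{proof}

\begin{lemma}\label{powers}
The polynomials
$\ell_k(x,y):=\lambda^k(\frac{y-x}{q-1})\in S^{-1}\Z[q][x,y]$ satisfy
$\ell_0=1$ and, for $k>0$,
\[
\ell_k(x,x)=0,\qquad \ell_k(x,qy)-\ell_k(x,y)=y\,\ell_{k-1}(x,y).
\]
Moreover, $\ell_k(b_i,y_i)$ lies in $B\langle y\rangle$.
\end{lemma}
\begin{proof}
Put $z=\frac{y-x}{q-1}$. The substitutions $y\mapsto x$ and $y\mapsto qy$ are
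$\Lambda$-ring maps sending $z$ to $0$ and to $z+y$ respectively, and
$\lambda^k(z+y)=\lambda^k(z)+y\lambda^{k-1}(z)$. This gives the identities. In
case (a) the last claim is clear, since $\ell_k(b_i,y_i)=\lambda^k(z_i)$.

In case (b) we use Dwork's lemma \cite[Lemma 1.1]{Hes}. It says that if a ring
has a Frobenius lift $\phi_p$ for every prime $p$, and a sequence $(w_n)$ in it
satisfies $w_{pn}\equiv\phi_p(w_n)$ modulo $p^{v_p(pn)}$ for all $p$ and $n$,
then $w_n=\sum_{m\mid n}ma_m^{n/m}$ for some elements $a_m$ of the ring.

Take $w_n:=\frac{y_i^n-b_i^n}{q^n-1}$. If $n$ has no prime factor in $P$, then
$\frac{q^n-1}{q-1}$ is a unit modulo $q-1$ and hence a unit in $B$, so
$w_n\in z_iB[y_i]$. For $p\in P$ we have $w_{pn}=\Psi^p(w_n)$. Thus every $w_n$
lies in $B\langle y\rangle$, and the congruences hold at $p\in P$. At the other
primes, which are invertible, they are vacuous. Specialising Newton's identity
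$\lambda_{-t}(z)=\exp(-\sum_n\Psi^n(z)t^n/n)$ now gives
\[
\sum_k\ell_k(b_i,y_i)(-t)^k=\exp\Bigl(-\sum_n\frac{w_nt^n}{n}\Bigr)
=\prod_m(1-a_mt^m)\in B\langle y\rangle\llb t\rrb.\qedhere
\]
\end{proof}

\begin{proposition}\label{taylor}
The elements $e_k:=\prod_i\ell_{k_i}(b_i,y_i)$, for $k\in\N_0^d$, form a basis
of $B\langle y\rangle$ over $B$. The operator $D_i$ lowers the index $k_i$ by
one, and kills $e_k$ when $k_i=0$.
\end{proposition}
\begin{proof}
The second statement is immediate from Lemma \ref{powers}. Evaluation at $y=b$
is a $\Lambda_P$-morphism $\ev$ to $S^{-1}B$ which kills the $z_i$, so it sends
$B\langle y\rangle$ into $B$. By Lemma \ref{stable}, and because the $D_i$
lower degrees, we have a $B$-linear Taylor map
\[
B\langle y\rangle\to\bigoplus_{k\in\N_0^d}B,\qquad
g\mapsto\bigl(\ev(D^kg)\bigr)_k,\qquad D^k:=D_1^{k_1}\cdots D_d^{k_d}.
\]
It sends the $e_k$ to the standard basis, by Lemma \ref{powers}. It is also
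injective: if $cy^k$ is a non-zero term of $g$ of maximal total degree, then
$D^kg$ is the constant $sc\ne0$ for some $s\in S$.
\end{proof}

\begin{definition}
Let $L(B)$ be $B\langle y\rangle$ in case (a), and its $(q-1)$-adic completion
in case (b). We equip it with the composite $A\to B/(q-1)\to L(B)/(q-1)$.
\end{definition}

By Proposition \ref{taylor}, $L(B)$ is a free $B$-module or the completion of
one, so it satisfies the flatness condition. In case (b) the $\delta_p$ extend
to the completion, because they descend to the torsion-free quotients
$B\langle y\rangle/(q-1)^n$. Thus $L$ is a functor from $\C$ to $\C$, with
natural operators $\gamma_i$ and $D_i$. The co-ordinate lift $y$ gives a
natural morphism $\iota\colon E\to L(B)$.

\begin{lemma}\label{coproduct}
The morphisms $B\to L(B)\xleftarrow{\iota}E$ make $L(B)$ the coproduct of $B$
and $E$ in $\C$.
\end{lemma}
\begin{proof}
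By Lemma \ref{lifts}, we must show that for a morphism $g\colon B\to B'$ and a
co-ordinate lift $b'$ in $B'$, there is a unique extension $L(B)\to B'$ of $g$
with $y\mapsto b'$. The $\Lambda_P$-morphism
$S^{-1}B[y_1,\dots,y_d]\to S^{-1}B'$ determined by $g$ and $b'$ sends $z_i$ to
$\frac{b'_i-g(b_i)}{q-1}\in B'$. It therefore sends $B\langle y\rangle$ into
$B'$, and in case (b) it extends by continuity. The extension is unique because
$B'$ has no $S$-torsion and, in case (b), is separated.
\end{proof}

\section{Comparisons via linearisation}

\subsection{Calculating $q$-cohomology}

The following standard fact is the formal part of linearisation.

\begin{lemma}\label{acyclic}
For any functor $\sF$ from $\C$ to abelian groups, $\iota$ induces an
isomorphism $\sF(E)\cong\Gamma(\sF\circ L)$, and
$\varprojlim^n(\sF\circ L)=0$ for $n>0$.
\end{lemma}
\begin{proof}
By Lemma \ref{coproduct}, the functor $L\colon\C\to E\downarrow\C$ is left
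adjoint to the forgetful functor $j$. On categories of functors to abelian
groups, $L^*$ is therefore right adjoint to $j^*$. Both are exact, so
\[
\Ext^n_{\C}(\Z,L^*j^*\sF)\cong\Ext^n_{E\downarrow\C}(\Z,j^*\sF).
\]
The limit over $E\downarrow\C$ is evaluation at the initial object $E$, which
is an exact functor.
\end{proof}

For a complex $C$ without $(q-1)$-torsion, the d\'ecalage $\eta_{(q-1)}C$
consists in degree $n$ of those $c\in(q-1)^nC^n$ with
$dc\in(q-1)^{n+1}C^{n+1}$. It preserves quasi-isomorphisms, and so defines the
functor $\oL\eta_{(q-1)}$ \cite[\S 6]{BMS}.

\begin{theorem}\label{main}
There are zigzags of quasi-isomorphisms
\[
\RG(\sO)\simeq\bigl(E\otimes_A\Omega^*_{A/R},\,(q-1)\nabla_q\bigr),
\qquad
\oL\eta_{(q-1)}\RG(\sO)\simeq\qOm.
\]
They are $R[q]$-linear in case \textup{(a)}, where $\RG(\sO)=\qDR(A/R)$, and
$R\llb q-1\rrb$-linear in case \textup{(b)}, where
$\RG(\sO)=\widehat{\qDR}_P(A/R)$.
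\end{theorem}
\begin{proof}
Let $\sK(B)$ be the Koszul complex $\bigoplus_IL(B)\,dy_I$, with differential
$a\,dy_I\mapsto\sum_iD_i(a)\,dy_i\wedge dy_I$. It is functorial in $B$. By
Proposition \ref{taylor}, it is the $d$-fold tensor power over $B$, completed
in case (b), of the shift complex
\[
\bigoplus_{k\ge0}Be_k\longrightarrow\bigoplus_{k\ge0}Be_k,
\qquad e_0\mapsto0,\quad e_{k+1}\mapsto e_k.
\]
Hence $B\to\sK(B)$ is a $B$-linear homotopy equivalence, and $\sK$ resolves
$\sO$. The terms of $\sK$ are finite sums of copies of $\sO\circ L$, so
Lemma \ref{acyclic} applies to them. We obtain quasi-isomorphisms
\begin{equation}\label{zigzag}
\RG(\sO)\longrightarrow\RG(\sK)\longleftarrow\Gamma(\sK),
\end{equation}
where $\Gamma(\sK)$ is the Koszul complex of the operators induced by the $D_i$
on $E\cong\Gamma(\sO\circ L)$.

Now $\iota(x_i)=y_i$, and $\iota\gamma_i=\gamma_i\iota$ by Lemma \ref{lifts}.
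The relation $y_iD_i=\gamma_i-1$ therefore becomes $x_iD_i=\gamma_i-1$ on $E$,
which says that $D_i=(q-1)\nabla_i$. This proves the first equivalence.
Multiplication by $(q-1)^n$ in degree $n$ identifies $\qOm$ with
$\eta_{(q-1)}\Gamma(\sK)$, which proves the second.

It remains to allow $x_i$ to be a zero divisor. Call an $R[q]$-linear operator
on $E$ a $\gamma_i$-derivation if it obeys the product rule in
\eqref{leibniz}. If it sends every $x_j$ into $(q-1)E$, then it reduces to a
derivation of $A$ over $R[x_1,\dots,x_d]$. Such a derivation vanishes, so the
operator is $q-1$ times another $\gamma_i$-derivation. This applies to $D_i$,
and shows that $D_i/(q-1)$ exists and satisfies \eqref{leibniz}. Applied
repeatedly to the difference of two solutions of \eqref{leibniz}, it shows that
they agree, because $E$ is $(q-1)$-adically separated.
\end{proof}

\begin{remark}\label{adams}
For $p\in P$, applying $\Psi^p$ to $y_iD_i=\gamma_i-1$ in
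$S^{-1}B[y_1,\dots,y_d]$ gives $D_i\Psi^p=y_i^{p-1}\Psi^pD_i$. Thus $\Psi^p$
extends from $\sO$ to $\sK$ by
$a\,dy_I\mapsto\Psi^p(a)\prod_{i\in I}y_i^{p-1}\,dy_I$. The maps
\eqref{zigzag} are then equivariant, with $\Psi^p$ acting on $\Gamma(\sK)$ by
the same formula in the $x_i$. This is \cite[Lemma 2.9]{Pri}.
\end{remark}

\subsection{Reduction modulo $q-1$}

For the rest of the paper we are in case (b).

\begin{theorem}\label{indep}
The isomorphisms
\begin{align*}
\widehat{\qDR}_P(A/R)\otimes^{\oL}_{R\llb q-1\rrb}R
 &\simeq(\Omega^*_{A/R},0),\\
\bigl(\oL\eta_{(q-1)}\widehat{\qDR}_P(A/R)\bigr)\otimes^{\oL}_{R\llb q-1\rrb}R
 &\simeq\Omega^{\bullet}_{A/R}
\end{align*}
in the derived category induced by Theorem \ref{main} do not depend on the
framing.
\end{theorem}
\begin{proof}
The complexes in \eqref{zigzag} have no $(q-1)$-torsion, so their derived
reductions are their quotients by $q-1$. The maps $f$ make $\sO/(q-1)$ a
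functor to $A$-algebras, independently of the framing, and the reduction of
\eqref{zigzag} is $A$-linear. Since the $\Omega^n_{A/R}$ are free $A$-modules,
the first isomorphism is determined by its effect on cohomology.

That effect carries the Bockstein differential $\beta$ for $q-1$ to the
reduction $d$ of $\nabla_q$. Two framings thus differ by a graded $A$-linear
automorphism of $\Omega^*_{A/R}$ which fixes $1$ and commutes with $d$. As
$d\Omega^n_{A/R}$ spans $\Omega^{n+1}_{A/R}$ over $A$, this automorphism is the
identity by induction on $n$.

For any complex $C$ without $(q-1)$-torsion, the rule $(q-1)^nc\mapsto[c]$ is a
natural quasi-isomorphism
\[
(\eta_{(q-1)}C)/(q-1)\to\bigl(\rH^*(C/(q-1)),\beta\bigr)
\]
by \cite[Proposition 6.12]{BMS}. For $C=\Gamma(\sK)$ it is the identity of
$\Omega^{\bullet}_{A/R}$. By naturality, the second isomorphism of the theorem
is this map for $C=\RG(\sO)$, followed by the effect of the first isomorphism
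on cohomology. Neither depends on the framing.
\end{proof}

\subsection{$q$-connections}

A $q$-connection on an $E$-module $M$ is a family of commuting
$R\llb q-1\rrb$-linear operators $\nabla_1,\dots,\nabla_d$ on $M$ with
$\nabla_i(am)=\nabla_i(a)m+\gamma_i(a)\nabla_i(m)$. The next result extends
\cite[Proposition 1.25]{Pri} to $\Lambda_P$-rings and adds a statement on
cohomology. Its proof is the usual passage to horizontal sections; see
\cite{Tsu} for the prismatic analogue.

\begin{proposition}\label{conn}
Consider the $\sO$-modules $\sN$ for which each $\sN(B)$ is finite projective
and $\Gamma(\sN/(q-1))\otimes_A\sO/(q-1)\to\sN/(q-1)$ is an isomorphism. The
functor $\sN\mapsto M:=\sN(E)$ is an equivalence from these to finite
projective $E$-modules with $q$-connection, and
\[
\RG(\sN)\simeq\bigl(M\otimes_A\Omega^*_{A/R},\,(q-1)\nabla_q\bigr).
\]
\end{proposition}
\begin{proof}
A map of complete modules without $(q-1)$-torsion is an isomorphism if it is so
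modulo $q-1$. Given $\sN$, we therefore have
\begin{equation}\label{crystal}
\sN(B)\otimes_BL(B)\cong\sN(L(B))\cong M\otimes_EL(B).
\end{equation}
So $\sN\otimes_{\sO}\sK$ resolves $\sN$ by sums of copies of $\sN\circ L$. By
Lemma \ref{acyclic}, $\RG(\sN)$ is quasi-isomorphic to the Koszul complex of
the operators induced on $M$ by the $1\otimes D_i$. These vanish modulo $q-1$,
because the map from $M/(q-1)=\Gamma(\sN/(q-1))$ to $\sN(L(B))/(q-1)$ factors
through $\sN(B)/(q-1)$. Dividing them by $q-1$ gives the $q$-connection.

Conversely, given $(M,\nabla)$, put $M_0:=M/(q-1)$ and define commuting
$B$-linear operators on $M\otimes_EL(B)$ by
\[
D_i(m\otimes a):=m\otimes D_i(a)+(q-1)\nabla_i(m)\otimes\gamma_i(a).
\]
Their Koszul complex reduces to $M_0\otimes_A\sK(B)/(q-1)$, which resolves
$M_0\otimes_AB/(q-1)$. By successive approximation it has no higher cohomology.
Its $\rH^0$, which we call $\sN(B)$, is therefore complete and without
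$(q-1)$-torsion, and it reduces to $M_0\otimes_AB/(q-1)$. For any morphism
$E\to B$, projectivity lifts this identification to a map
$M\otimes_EB\to\sN(B)$, necessarily an isomorphism. Thus $\sN(B)$ is finite
projective. Moreover $\Gamma(\sN/(q-1))=M_0$, because $\Gamma(\sO/(q-1))=A$ by
Theorem \ref{main}.

For this $\sN$, the map $\sN(B)\otimes_BL(B)\to M\otimes_EL(B)$ respects the
operators and is an isomorphism modulo $q-1$. It is thus an isomorphism, and
its limit over $B$ recovers $(M,\nabla)$. If instead we start from $\sN$, then
\eqref{crystal} respects the operators by the product rule, and their joint
kernel recovers $\sN(B)$.
\end{proof}

\end{document}
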